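\documentclass[a4paper,11pt,oneside,fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks, linkcolor=blue, citecolor=blue, urlcolor=blue}
\allowdisplaybreaks

\newcommand{\p}{\partial}
\newcommand{\ri}{\mathfrak r}
\newcommand{\rd}{\mathrm d}
\newcommand{\ve}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
{\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
}

\begin{document}

\par\noindent{\LARGE\bf
Point symmetries and local solutions\\ of an isothermal no-slip drift flux model\\ via characteristic forms
\par}

\vspace{7mm}\par\noindent\hspace*{10mm}\parbox{140mm}{\small
We give a short self-contained derivation of the complete point symmetry group of an isothermal no-slip drift flux model.
The group was first computed by Opanasenko, Bihlo, Popovych and Sergyeyev
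from the megaideals of the maximal Lie invariance algebra.
Our proof needs neither this algebra nor its determining equations.
A point symmetry permutes three decomposable 2-forms up to factors,
and the linear relation among the three characteristic 1-forms then fixes its shape.
The proof also corrects the known result, which omits the space reflection and describes a subgroup of index two.
The maximal Lie invariance algebra is obtained as a corollary.
Finally, the regular, singular and ultra-singular solutions of the model
are derived from a single identity involving the mass coordinate.
}\par\vspace{3mm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}\label{sec:Intro}

Many one-dimensional models of continuum mechanics are systems of hydrodynamic type.
When such a system has Riemann invariants, each of its equations says
that one function is constant along one family of characteristics.
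We use this structure to find all point symmetries of a three-component system from the theory of two-phase flows.

The system is the isothermal no-slip version of the drift flux model~\cite{ZuberFindlay1965}.
With the sound speed scaled to one, it reads
\[
\rho^1_t+(u\rho^1)_x=0,\quad
\rho^2_t+(u\rho^2)_x=0,\quad
(\rho^1+\rho^2)(u_t+uu_x)+(\rho^1+\rho^2)_x=0,
\]
where $\rho^1$ and~$\rho^2$ are the densities of the phases and $u$ is their velocity.
As in~\cite{OBPS1}, we put $v=\ln(\rho^1+\rho^2)$ and $w=\rho^1/\rho^2$ and study the resulting system~$\mathcal S$,
\begin{subequations}\label{eq:S}
\begin{gather}
u_t+uu_x+v_x=0,\label{eq:S1}\\
v_t+uv_x+u_x=0,\label{eq:S2}\\
w_t+uw_x=0.\label{eq:S3}
\end{gather}
\end{subequations}
Its diagonal form is $\ri^i_t+\lambda^i\ri^i_x=0$, $i=1,2,3$, where
\[
\ri^1=\frac{u+v}2,\quad \ri^2=\frac{u-v}2,\quad \ri^3=w,\qquad
\lambda^1=u+1,\quad \lambda^2=u-1,\quad \lambda^3=u.
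\]

Opanasenko, Bihlo, Popovych and Sergyeyev~\cite{OBPS1} carried out an extensive symmetry analysis of~$\mathcal S$,
see also~\cite{OpanasenkoThesis}, and continued it to higher-order objects in~\cite{OBPS2}.
Our main concern is their theorem on the complete point symmetry group \cite[Theorem~9]{OBPS1}.
It is proved there by a version of Hydon's algebraic method~\cite{Hydon2000} in four stages.
One solves the determining equations for the maximal Lie invariance algebra,
finds the radical, the nilradical and further megaideals of this infinite-dimensional algebra,
integrates the conditions that these megaideals be preserved,
and substitutes the outcome into~$\mathcal S$.
We know of no other proof.

We replace all four stages by an elementary argument with differential forms.
Its key point is that three 1-forms $\rd x-\lambda^i\rd t$ lie in a two-dimensional space and hence satisfy a linear relation.
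This relation forces each point symmetry to be fiber-preserving, and little remains to be computed after that.
The argument also shows that the statement in~\cite{OBPS1} needs a correction.
The reflection $(x,u)\mapsto(-x,-u)$ evidently preserves~\eqref{eq:S} but is not among the transformations listed there.
Theorem~\ref{thm:Group} below includes it and shows that nothing else is missing.
We also shorten the proof of the other principal classification result of~\cite{OBPS1},
the description of the local solutions of~$\mathcal S$ \cite[Theorem~17]{OBPS1}.
None of our proofs relies on a result of~\cite{OBPS1,OBPS2}.

The tools themselves are classical.
The exterior representation of hydrodynamic-type systems can be found in \cite[Section~6.1]{AgafonovFerapontov} and~\cite{Calderbank}.
Computing Lie symmetries from differential forms, including those of one-dimensional gas dynamics,
is due to Harrison and Estabrook~\cite{HarrisonEstabrook1971}.
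The recovery of characteristics from decomposable 2-forms is standard for hyperbolic exterior differential systems;
see~\cite{BryantGriffithsHsu1995} for the case of two characteristic families.
The mass coordinate and Legendre-type potentials are textbook devices of gas dynamics
\cite{CourantFriedrichs1948}, \cite[\S105]{LandauLifshitz1987}.
Our contribution is the way these tools are combined for~$\mathcal S$.

Section~\ref{sec:Forms} translates the symmetry condition into the language of forms.
The complete point symmetry group is found in Section~\ref{sec:Group},
and the Lie symmetries are read off from it in Section~\ref{sec:Lie}.
Section~\ref{sec:Solutions} deals with solutions, and Section~\ref{sec:Conclusions} contains closing comments.

\section{Characteristic forms and the symmetry condition}\label{sec:Forms}

All functions are smooth, the indices $i$ and~$j$ run from~1 to~3, and there is no summation over repeated indices.
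On the space~$\mathbb R^5$ with the coordinates $(t,x,\ri^1,\ri^2,\ri^3)$ we introduce the forms
\[
\theta^i=\rd x-\lambda^i\rd t,\qquad \omega^i=\rd\ri^i\wedge\theta^i.
\]
They satisfy
\begin{gather}\label{eq:Relations}
\theta^1+\theta^2=2\theta^3,\qquad
\theta^2-\theta^1=2\,\rd t,\qquad
\theta^i\wedge\theta^j=(\lambda^j-\lambda^i)\,\rd t\wedge\rd x.
\end{gather}
On the graph of a tuple $\ri(t,x)$ we have $\omega^i=(\ri^i_t+\lambda^i\ri^i_x)\,\rd t\wedge\rd x$.
Thus, the first-order jets satisfying~$\mathcal S$ are the tangent 2-planes on which $\rd t\wedge\rd x\ne0$ and all~$\omega^i$ vanish.
At a given point these are the planes
\[
\Pi(p)\colon\quad \rd\ri^i=p_i\theta^i,\quad i=1,2,3,\qquad p=(p_1,p_2,p_3)\in\mathbb R^3,
\]
where $p_i$ is the value of~$\ri^i_x$.
The restriction of a 2-form~$\alpha$ to~$\Pi(p)$ is $P_\alpha(p)\,\rd t\wedge\rd x$ with a polynomial~$P_\alpha$.
Denote by~$E$ the span of $\omega^1$, $\omega^2$ and~$\omega^3$ at the point under consideration.

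\begin{lemma}\label{lem:Algebra}
{\rm(i)} $P_\alpha=0$ if and only if $\alpha\in E$.

{\rm(ii)} Each decomposable element of~$E$ is a multiple of one of the forms~$\omega^i$.
\end{lemma}

\begin{proof}
(i) The ten forms $\omega^i$, $\rd t\wedge\rd x$, $\rd t\wedge\rd\ri^i$ and $\rd\ri^i\wedge\rd\ri^j$, $i<j$,
are a basis of the space of 2-forms.
The first three have zero polynomials.
The other seven have the linearly independent polynomials $1$, $p_i$ and $(\lambda^j-\lambda^i)p_ip_j$.

(ii) If $\alpha=\sum_ic_i\omega^i$ is decomposable, then
\[
0=\alpha\wedge\alpha=2\sum_{i<j}c_ic_j(\lambda^i-\lambda^j)\,\rd\ri^i\wedge\rd\ri^j\wedge\rd t\wedge\rd x,
\]
so $c_ic_j=0$ for $i\ne j$.
\end{proof}

A \emph{point transformation} is a diffeomorphism
$\mathcal T\colon(t,x,\ri)\mapsto(\tilde t,\tilde x,\tilde\ri)$ between open subsets of~$\mathbb R^5$.
Since the problem is local, we take its domain to be a product of open intervals, possibly the whole~$\mathbb R^5$.
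A tilde marks the pullback of a function or a form by~$\mathcal T$;
for instance, $\tilde\theta^3=\rd\tilde x-\tilde u\,\rd\tilde t$.
As usual, $\mathcal T$ is a \emph{point symmetry} of~$\mathcal S$ if its first prolongation, wherever defined,
maps jets satisfying~$\mathcal S$ to jets satisfying~$\mathcal S$.
In the above terms, this means that
\begin{gather}\label{eq:SymCondition}
\mbox{all $\tilde\omega^i$ vanish on each plane $\Pi(p)$ on which $\tau:=\rd\tilde t\wedge\rd\tilde x$ does not vanish.}
\end{gather}

\begin{lemma}\label{lem:Permutation}
A point transformation is a symmetry of~$\mathcal S$ if and only if
$\tilde\omega^i=f^i\omega^{\sigma(i)}$, $i=1,2,3$,
for a permutation~$\sigma$ of $\{1,2,3\}$ and nowhere vanishing functions~$f^i$.
\end{lemma}

\begin{proof}
Sufficiency is clear from~\eqref{eq:SymCondition}.
Conversely, \eqref{eq:SymCondition} says that the product of the polynomials $P_\tau$ and~$P_{\tilde\omega^i}$ is zero.
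By Lemma~\ref{lem:Algebra}(i), $\tilde\omega^i\in E$ at all points where $\tau\notin E$.

These points are dense.
Otherwise, by Lemma~\ref{lem:Algebra}(ii), $\tau$ is a nonzero multiple of some~$\omega^j$ on an open set.
There $\theta^j$ is a combination of $\rd\tilde t$ and~$\rd\tilde x$, whence $\rd\theta^j\wedge\tau=0$.
This is impossible because $\rd\theta^j\wedge\omega^j=\rd t\wedge\rd u\wedge\rd\ri^j\wedge\rd x\ne0$.

By continuity, $\tilde\omega^i\in E$ everywhere.
The forms~$\tilde\omega^i$ are decomposable and linearly independent,
so Lemma~\ref{lem:Algebra}(ii) provides the permutation~$\sigma$ at each point.
It is locally constant by continuity, and hence constant.
\end{proof}

\section{Complete point symmetry group}\label{sec:Group}

\begin{theorem}\label{thm:Group}
A point transformation belongs to the complete point symmetry group~$G$ of the system~$\mathcal S$
if and only if it is of the form
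\begin{gather}\label{eq:Group}
\begin{split}
&\tilde t=T^1t+T^0,\quad \tilde x=\ve T^1x+T^1U^0t+X^0,\\
&\tilde u=\ve u+U^0,\quad \tilde v=v+V^0,\quad \tilde w=W(w),
\end{split}
\end{gather}
where $\ve=\pm1$, the constants $T^0$, $T^1$, $X^0$, $U^0$, $V^0$ and the smooth function~$W$ are arbitrary
subject to $T^1\ne0$ and $W_w\ne0$.
\end{theorem}

\begin{proof}
For a transformation~\eqref{eq:Group}, let $\sigma$ be the identity if $\ve=1$ and the transposition $(1\,2)$ if $\ve=-1$.
Then $\tilde\theta^i=\ve T^1\theta^{\sigma(i)}$, and $\rd\tilde\ri^i$ is a nonzero multiple of $\rd\ri^{\sigma(i)}$.
By Lemma~\ref{lem:Permutation}, this transformation is a symmetry.

Now take any point symmetry, with the permutation~$\sigma$ from Lemma~\ref{lem:Permutation}.
The factors of proportional nonzero decomposable forms span the same space, so
\begin{gather}\label{eq:Spans}
\langle\rd\tilde\ri^i,\tilde\theta^i\rangle=\langle\rd\ri^{\sigma(i)},\theta^{\sigma(i)}\rangle,\quad i=1,2,3.
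\end{gather}

1.\ \emph{Independent variables.}
Write $\tilde\theta^i=a^i\theta^{\sigma(i)}+b^i\rd\ri^{\sigma(i)}$.
In the relation $\tilde\theta^1+\tilde\theta^2=2\tilde\theta^3$, each differential $\rd\ri^j$ occurs exactly once.
Therefore, all~$b^i$ vanish, and
\begin{gather}\label{eq:Theta}
\tilde\theta^i=a^i\theta^{\sigma(i)},\quad a^i\ne0.
\end{gather}
Since $\rd\tilde t$ and~$\rd\tilde x$ are combinations of the forms~$\tilde\theta^i$,
we get $\tilde t=T(t,x)$ and $\tilde x=X(t,x)$ with $T_tX_x-T_xX_t\ne0$.

\smallskip
2.\ \emph{Riemann invariants.}
Let $j=\sigma(i)$.
By~\eqref{eq:Spans}, the function~$\tilde\ri^i$ depends only on $(t,x,\ri^j)$ and satisfies
$\tilde\ri^i_t+\lambda^j\tilde\ri^i_x=0$.
Up to a constant summand, $\lambda^j$ equals $\ri^1+\ri^2$ and thus involves a Riemann invariant other than~$\ri^j$.
Differentiation with respect to that invariant gives $\tilde\ri^i_x=0$, and then $\tilde\ri^i_t=0$.
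Hence $\tilde\ri^i=R^i(\ri^{\sigma(i)})$, where the derivative of~$R^i$ does not vanish.

By~\eqref{eq:Theta}, the form $\tilde\theta^3=\rd X-\tilde u\,\rd T$ annihilates $\p_t+\lambda\p_x$ with $\lambda=\lambda^{\sigma(3)}$.
The forms $\rd T$ and~$\rd X$ cannot both annihilate this vector, so
\[
R^1(\ri^{\sigma(1)})+R^2(\ri^{\sigma(2)})=\tilde u=\frac{X_t+\lambda X_x}{T_t+\lambda T_x}.
\]
The right-hand side is free of~$\ri^3$, and therefore $\sigma(3)=3$.
In particular, $\tilde w=W(w)$ with $W_w\ne0$.
Let $\ve$ be the sign of~$\sigma$.

\smallskip
3.\ \emph{Integration.}
The relation $\tilde\theta^1+\tilde\theta^2=2\tilde\theta^3$ now reads
$a^1\theta^{\sigma(1)}+a^2\theta^{\sigma(2)}=a^3(\theta^1+\theta^2)$, which gives $a^1=a^2=a^3=:a$.
In view of~\eqref{eq:Relations},
\[
\rd T=\tfrac12(\tilde\theta^2-\tilde\theta^1)=\ve a\,\rd t,\qquad
\rd X=\tilde\theta^3+\tilde u\,\rd T=a\,\rd x+a(\ve\tilde u-u)\,\rd t.
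\]
The first equation shows that $a$ depends only on~$t$.
In the equality $\ve\tilde u-u=X_t/a$, the left-hand side depends only on $(\ri^1,\ri^2)$ and the right-hand side only on $(t,x)$.
Both sides thus equal a constant~$\ve U^0$, and $a_t=X_{xt}=(\ve U^0a)_x=0$.
With $T^1:=\ve a$, we obtain the expressions for $\tilde t$, $\tilde x$ and~$\tilde u$ in~\eqref{eq:Group}.
Finally, $R^1(\ri^{\sigma(1)})+R^2(\ri^{\sigma(2)})=\ve(\ri^1+\ri^2)+U^0$
shows that both $R^1$ and~$R^2$ have derivative~$\ve$. Hence
$\tilde v=\tilde\ri^1-\tilde\ri^2=\ve(\ri^{\sigma(1)}-\ri^{\sigma(2)})+V^0=v+V^0$ for a constant~$V^0$.
\end{proof}

The signs of $T^1$, $\ve$ and~$W_w$ are multiplicative under composition.
If all three are positive, then linear interpolation of the parameters joins the transformation to the identity.
This yields the following assertion.

\begin{corollary}\label{cor:Discrete}
Modulo continuous symmetries, the point symmetries of~$\mathcal S$ form the group~$\mathbb Z_2^3$
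generated by the three reflections that send $(t,x,u,v,w)$ to
\[
(-t,-x,u,v,w),\qquad (t,-x,-u,v,w),\qquad (t,x,u,v,-w).
\]
\end{corollary}

\begin{remark}\label{rem:Correction}
The transformations listed in \cite[Theorem~9]{OBPS1} are exactly those of the form~\eqref{eq:Group} with $\ve=1$.
Accordingly, the second of the above reflections is absent from \cite[Corollary~10]{OBPS1}.
It is lost only in the final substitution of the proof in~\cite{OBPS1}.
In the notation used there, this substitution gives $a_{22}^2=a_{55}=1$ rather than $a_{22}=a_{55}=1$, and $a_{22}$ is our~$\ve$.
\end{remark}

\section{Lie symmetries}\label{sec:Lie}

Let $Q$ be a Lie symmetry vector field of~$\mathcal S$.
By Theorem~\ref{thm:Group}, its local flow is of the form~\eqref{eq:Group}.
The parameters are expressed through the values and first derivatives of the flow
and so depend smoothly on the group parameter; in particular, $\ve=1$.
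Differentiating~\eqref{eq:Group} at the identity, we write $Q$ as a linear combination of the vector fields displayed below.
Conversely, the local flow of each of these vector fields is of the form~\eqref{eq:Group}.
We have thus recovered \cite[Theorem~1]{OBPS1}.

\begin{corollary}\label{cor:Lie}
The vector fields
\[
t\p_t+x\p_x,\quad t\p_x+\p_u,\quad \p_t,\quad \p_x,\quad \p_v,\quad \Omega(w)\p_w,
\]
with arbitrary smooth functions~$\Omega$, span the maximal Lie invariance algebra of~$\mathcal S$.
\end{corollary}

\section{Solution through the mass coordinate}\label{sec:Solutions}

In this section $u$, $v$ and~$w$ are functions of $(t,x)$, all statements are local, and $\theta:=\rd x-u\,\rd t$.
Multiplied by $\rd t\wedge\rd x$, the left-hand sides of \eqref{eq:S1}, \eqref{eq:S2} and~\eqref{eq:S3} become, respectively,
\begin{gather}\label{eq:ThreeForms}
\rd u\wedge\theta+\rd t\wedge\rd v,\qquad e^{-v}\rd(e^v\theta),\qquad \rd w\wedge\theta.
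\end{gather}

\begin{lemma}\label{lem:Mass}
The equations \eqref{eq:S2} and~\eqref{eq:S3} hold if and only if there exist functions $m$ and~$\Phi$ of $(t,x)$
and a function~$W$ of one variable such that
\begin{gather}\label{eq:Master}
x=ut-\Phi+e^{-v}m,\qquad \rd\Phi=t\,\rd u-e^{-v}m\,\rd v,\qquad w=W(m).
\end{gather}
In this case $\theta=e^{-v}\rd m$.
\end{lemma}

\begin{proof}
By~\eqref{eq:ThreeForms}, the equation~\eqref{eq:S2} means that $e^v\theta=\rd m$ for some function~$m$, the mass coordinate.
Then $\rd m\ne0$, and \eqref{eq:S3} means that $w=W(m)$.
For any function~$m$, the function $\Phi:=ut-x+e^{-v}m$ satisfies the identity
\[
\rd\Phi=t\,\rd u-e^{-v}m\,\rd v+(e^{-v}\rd m-\theta).
\]
Hence $e^v\theta=\rd m$ is equivalent to the second equation in~\eqref{eq:Master}.
\end{proof}

By the \emph{rank} of a solution we mean the rank of the map $(t,x)\mapsto(u,v)$.
It is lower semicontinuous and therefore locally constant on an open dense set.

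\begin{theorem}\label{thm:Solutions}
The local solutions of~$\mathcal S$ of constant rank are exactly the following ones,
where $W$ is an arbitrary smooth function.

\medskip\par\noindent
1. Rank two (regular solutions):
\[
t=\Phi_u,\quad x=u\Phi_u-\Phi_v-\Phi,\quad w=W(e^v\Phi_v),
\]
where $\Phi=\Phi(u,v)$ satisfies $\Phi_{vv}+\Phi_v=\Phi_{uu}$ and $\Phi_{uu}^2\ne\Phi_{uv}^2$.

\medskip\par\noindent
2. Rank one (singular solutions):
\[
x-(u+\ve)t=e^{-\ve u}\Theta_u,\quad v=\ve u+c,\quad w=W(e^{\ve u}t+\ve\Theta_u-\Theta),
\]
where $\ve=\pm1$, $c$ is a constant, $\Theta=\Theta(u)$ is arbitrary, and $t+(e^{-\ve u}\Theta_u)_u\ne0$.

\medskip\par\noindent
3. Rank zero (ultra-singular solutions): $u$ and~$v$ are constants, and $w=W(x-ut)$.
\end{theorem}

\begin{proof}
We solve~\eqref{eq:Master} together with~\eqref{eq:S1}, absorbing constant factors and summands in~$m$ into~$W$.

1.\ Take $(u,v)$ as coordinates.
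The second equation in~\eqref{eq:Master} says that $t=\Phi_u$ and $m=-e^v\Phi_v$,
and the other two become the stated formulas for $x$ and~$w$.
Since $\theta=e^{-v}\rd m=-\Phi_{uv}\rd u-(\Phi_{vv}+\Phi_v)\rd v$, we have
\[
\rd u\wedge\theta+\rd t\wedge\rd v=(\Phi_{uu}-\Phi_{vv}-\Phi_v)\,\rd u\wedge\rd v,
\]
so \eqref{eq:S1} is the stated equation for~$\Phi$.
Given this equation, $\rd t\wedge\rd x=\rd t\wedge\theta=(\Phi_{uv}^2-\Phi_{uu}^2)\,\rd u\wedge\rd v$.
The stated inequality is thus the condition for $(u,v)\mapsto(t,x)$ to be a local diffeomorphism.

2.\ On a solution, $\rd\ri^i=\ri^i_x\theta^i$, and $\theta^1\wedge\theta^2\ne0$.
Hence the rank is the number of nonzero values among $\ri^1_x$ and~$\ri^2_x$.
If it equals one near a point, then one of $\ri^1$ and~$\ri^2$ is constant there, that is, $v=\ve u+c$, and $\rd u\ne0$.
For such~$v$ the equations \eqref{eq:S1} and~\eqref{eq:S2} are equivalent, so only~\eqref{eq:Master} remains.
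Its second equation, $\rd\Phi=(t-\ve e^{-v}m)\,\rd u$, says that $\Phi=\Phi(u)$ and $m=\ve e^v(t-\Phi_u)$.
Setting $\Theta=-\ve e^{\ve u}\Phi$, we obtain
\[
x-(u+\ve)t=-\Phi-\ve\Phi_u=e^{-\ve u}\Theta_u,\qquad m=\ve e^c(e^{\ve u}t+\ve\Theta_u-\Theta).
\]
The stated inequality is the condition for the first of these equations to define a smooth function $u(t,x)$.

3.\ If $u$ and~$v$ are constants, then \eqref{eq:S1} holds, $\Phi$ is a constant, and $m=e^v(x-ut+\Phi)$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:Solutions} is \cite[Theorem~17]{OBPS1} with its genericity conventions made explicit.
The constancy of the rank, which is tacit there, cannot be dropped.
Indeed, the solution with $u=v$, $u(0,x)=x^2$ and $w=0$ is in none of the three families near the origin.
Further, the nondegeneracy condition is written in~\cite{OBPS1} as $\Phi_{uu}\ne\Phi_{uv}$.
Where it holds, our pointwise condition holds on an open dense subset.
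For if $\Phi_{uu}=-\Phi_{uv}$ on an open set, then $\Phi_{uuu}=\Phi_{uvv}+\Phi_{uv}=\Phi_{uuu}+\Phi_{uv}$,
and so $\Phi_{uv}=\Phi_{uu}=0$ on this set.
\end{remark}

\section{Conclusions}\label{sec:Conclusions}

The complete point symmetry group of~$\mathcal S$ follows from two facts:
a symmetry permutes the forms~$\omega^i$ up to factors, and $\theta^1+\theta^2=2\theta^3$.
In this approach the Lie symmetries come last, and no structure theory of Lie algebras is involved.
The reflection missing from~\cite{OBPS1} appears as the transposition of the two acoustic families of characteristics.

The proof also locates the difference between~$\mathcal S$ and its subsystem \eqref{eq:S1}--\eqref{eq:S2}.
The two characteristic 1-forms of the subsystem are linearly independent, so the first step of the proof of Theorem~\ref{thm:Group} has no counterpart.
This agrees with the fact that the subsystem has many point symmetries that are not fiber-preserving \cite[Theorem~15]{OBPS1}.
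Any three characteristic 1-forms of a strictly hyperbolic diagonal system satisfy a linear relation with nonzero coefficients,
and the same approach should therefore be useful for other systems with at least three components.

\end{document}
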